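\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\re}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QED}{{\hfill$\Box$\medskip}}

\begin{document}

\title[A Neumann problem and Yamabe constants]{A linear Neumann problem on cones and Yamabe constants of $M\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Petean's sharp lower bound for the Yamabe constant of $(M^n\times\re,g+dt^2)$, where $M$ is closed and $Ricci(g)\geq (n-1)g$. The proof rests on one linear Neumann problem on the Euclidean cone over $M$. It uses no isoperimetric inequality, no symmetrization and no previously known sharp Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,h)$ be a Riemannian manifold of dimension $m\geq3$ with scalar curvature ${\bf s}_h$. Write $a_m=4(m-1)/(m-2)$ and $p_m=2m/(m-2)$. The number
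$$Y(N,[h])=\inf_{0\neq f\in C_0^\infty(N)}
\frac{\int_N\left(a_m|\nabla f|^2+{\bf s}_hf^2\right)dvol(h)}{\|f\|_{p_m}^2}$$
depends only on the conformal class $[h]$ and is called its {\it Yamabe constant}. If $N$ is closed, the supremum of these numbers over all conformal classes is the {\it Yamabe invariant} $Y(N)$. Let $V_m$ be the volume of the unit sphere $S^m$ and put $Y_m=m(m-1)V_m^{2/m}$. This is the Yamabe constant of the round sphere, a fact which we will not need.

Positive Yamabe constants are hard to bound from below. S.~Ilias \cite{Ilias} found a sharp bound for closed manifolds of positive Ricci curvature, but $M\times S^1$ carries no such metric. J.~Petean \cite{Petean} estimated $Y(M\times S^1)$ by proving a sharp bound for the cylinder $M\times\re$, which is Theorem 1.2 below. He combines the L\'evy--Gromov inequality \cite{Gromov}, a warped version of Ros' product theorem \cite{Ros} and the isoperimetric inequality of the sphere to find isoperimetric regions in the spherical cone over $M$. He then symmetrizes functions and applies the sharp Sobolev inequality of the sphere.

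Other methods are now available. The fiberwise symmetrization of C.~Sung \cite{Sung1,Sung2} compares products with fiber $M$ directly to products with fiber $S^n$. This avoids the cone, but it still needs the L\'evy--Gromov inequality, and hence geometric measure theory or a needle decomposition, as well as the sharp constant of the sphere. One can also go through the isoperimetric inequalities of F.~Morgan and M.~Ritor\'e for Euclidean cones \cite{MR} or of Z.~Balogh and A.~Krist\'aly for $CD(0,N)$ spaces \cite{BK}, or through the work of I.~Mondello on stratified spaces \cite{Mondello}. Closely related inequalities have been obtained from rigidity for nonlinear equations on cylinders \cite{DEL} and from optimal transport \cite{CNV,Kristaly}.

In this article we show that a linear equation is enough. Throughout, $(M^n,g)$ is a closed connected manifold of dimension $n\geq2$ and volume $V$, and $m=n+1$. The {\it Euclidean cone} over $M$ is the smooth incomplete manifold
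$$C=M\times(0,\infty),\qquad \hat g=r^2g+dr^2 .$$
We will prove directly:

\begin{Theorem}
If $Ricci(g)\geq(n-1)g$, then every $f\in C_0^\infty(C)$ satisfies
$$a_m\int_C|\nabla f|^2\,dvol(\hat g)\ \geq\ (V/V_n)^{2/m}\,Y_m\,\|f\|_{p_m}^2 .$$
\end{Theorem}

The cone is conformal to the cylinder and has nonnegative scalar curvature, so the main theorem of \cite{Petean} follows at once. The isoperimetric theorem for spherical cones, through which it was reached there, is neither used nor reproved here.

\begin{Theorem}[Petean]
If $Ricci(g)\geq(n-1)g$, then
$$Y(M\times\re,[g+dt^2])\geq(V/V_n)^{\frac{2}{n+1}}\,Y_{n+1}.$$
\end{Theorem}

From Riemannian geometry we use only Myers' theorem, Jacobi fields and the variation formulas for the energy of a path. From analysis we use only the area formula and the solvability of the Neumann problem. No variational problem for sets or functions has to be solved, and the map to which the area formula is applied is smooth.

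The method is that of Alexandrov, Bakelman and Pucci (ABP), which X.~Cabr\'e applied to a Neumann problem in order to prove the Euclidean isoperimetric inequality; see \cite{Cabre2}. Its Riemannian form comes from \cite{Cabre1,WZ}. The closest work is that of S.~Brendle. Our Lemma 2.1 adapts to the cone the Jacobian estimate in his proof of the $L^1$ Sobolev inequality \cite{Brendle1}. The weighted equation and the completion of a square in Lemma 2.2 are modelled on his proof of the logarithmic Sobolev inequality \cite{Brendle2}.

What we add is a way to reach the sharp $L^2$ Sobolev inequality by this method. The linear equation yields one particular Gagliardo--Nirenberg inequality. In $\re^m$ it is due to M.~Del Pino and J.~Dolbeault \cite{DD}, and it is tied to the Brunn--Minkowski inequality in \cite{BL,BCFGG}. We observe that it is the derivative of the Sobolev inequality along the deformation $u\mapsto u/(1+cu)$, so that a single integration ends the proof. We claim no priority for this elementary step taken by itself. In particular, a Gagliardo--Nirenberg inequality also figures in the recent work \cite{XZ} on sharp Sobolev inequalities for minimal immersions, whose argument we have not compared with ours.

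We also recover the two consequences drawn in \cite{Petean}. Let $Y_\re(M\times\re,g+dt^2)$ be the infimum of the Yamabe quotient over functions of $t$ alone.

\begin{Corollary}
If $Ricci(g)=(n-1)g$, then
$$Y(M\times\re,[g+dt^2])=Y_\re(M\times\re,g+dt^2)=(V/V_n)^{\frac{2}{n+1}}\,Y_{n+1}.$$
\end{Corollary}

\begin{Corollary}
If $Ricci(g)\geq(n-1)g$, then
$$Y(M\times S^1)\geq(V/V_n)^{\frac{2}{n+1}}\,Y_{n+1}.$$
\end{Corollary}

\section{The Sobolev inequality on Euclidean cones}

In this section $Ricci(g)\geq(n-1)g$, and all geometric quantities refer to $\hat g$. The usual formulas for warped products show that $Ricci(\hat g)$ is the pull-back to $C$ of $Ricci(g)-(n-1)g$, and that $r\partial_r=\nabla(r^2/2)$ behaves like the position vector of $\re^m$. Thus
\begin{equation}\label{cone}
Ricci(\hat g)\geq0,\qquad \nabla_\xi(r\partial_r)=\xi\quad\text{for every vector }\xi .
\end{equation}
The constant in Theorem 1.1 will come from the following integral, which is computed by substituting $r=\tan(t/2)$:
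\begin{equation}\label{Lambda}
\Lambda=\int_C\left(\frac{2}{1+r^2}\right)^m=V\int_0^\pi\sin^n(t)\,dt=\frac{V}{V_n}\,V_m .
\end{equation}
Note that $(V/V_n)^{2/m}Y_m=m(m-1)\Lambda^{2/m}$.

Here are the two standard facts from analysis that we need.

\smallskip

{\it Neumann problem.} Let $\Omega$ be a compact connected Riemannian manifold with smooth boundary and outer unit normal $\nu$. Let $w>0$ and $F$ be smooth functions on $\Omega$, and let $R$ be a constant with $\int_\Omega F=R\int_{\partial\Omega}w$. Then there is $\varphi\in C^\infty(\Omega)$ with $\operatorname{div}(w\nabla\varphi)=F$ in $\Omega$ and $\partial_\nu\varphi=R$ on $\partial\Omega$.

\smallskip

{\it Area formula.} If $T$ is a smooth map between Riemannian manifolds of equal dimension, $A$ is a Borel set in its domain and $\rho\geq0$ is a continuous function on its target, then $\int_{T(A)}\rho\leq\int_A(\rho\circ T)\,|\det dT|$.

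\smallskip

The plan is the following. In Lemma 2.1 a function with normal derivative $R$ on the boundary of an annulus produces a map which covers $\{r<R\}$, with Jacobian controlled by the Laplacian of the function. In Lemma 2.2 we choose the function by solving a Neumann problem and pull back the integral \eqref{Lambda}. We then integrate the resulting inequality along a family of test functions. The model to keep in mind is $u=2/(1+r^2)$ and $\varphi=r^2/2$, for which the map is the identity.

\medskip

{\it Proof of Theorem 1.1:}
We may assume that $\operatorname{diam}(M,g)<\pi$. Indeed, for $0<\theta<1$ the metric $\theta^2g$ satisfies the curvature hypothesis and has diameter at most $\theta\pi$ by Myers' theorem. For fixed $f$, both sides of the desired inequality are continuous as $\theta\to1$.

Any two points of $C$, with radial coordinates $r_0$ and $r_1$, are then joined by a minimizing geodesic in $C$. To see this, join their projections by a shortest geodesic of $M$. The cone over it is a flat sector of angle less than $\pi$, in which the points are joined by a segment of length $\ell<r_0+r_1$. Every path between them of length at most $\ell$ stays in the compact set $\{|2r-r_0-r_1|\leq\ell\}\subset C$, so a shortest path exists.

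\begin{Lemma}
Let $\Omega=M\times[\alpha,\beta]\subset C$, and let $\varphi\in C^\infty(\Omega)$ satisfy $\partial_\nu\varphi=R>0$ on $\partial\Omega$. Put $\psi=\varphi-r^2/2$, and let $T(x)=\exp_x(\nabla\psi(x))$ on the open set of interior points of $\Omega$ where this is defined. Let $A$ be the subset on which
$$r\circ T=|\nabla\varphi|\qquad\text{and}\qquad|\det dT|^{1/m}\leq\frac{\Delta\varphi}{m}.$$
Then $T(A)$ contains $\{r<R\}$.
\end{Lemma}

\begin{proof}
Fix $y\in C$ with $r(y)<R$. Let $x$ minimize $\psi+\frac12d(\cdot,y)^2$ on $\Omega$, and let $\gamma:[0,1]\to C$ be a minimizing geodesic from $x$ to $y$. Then $\gamma$ minimizes
$$\mathcal E(\sigma)=\psi(\sigma(0))+\frac12\int_0^1|\sigma'|^2\,ds$$
among piecewise smooth paths $\sigma$ in $C$ which start in $\Omega$ and end at $y$.

By \eqref{cone} the field $r\partial_r+(1-s)\gamma'(s)$ is parallel along $\gamma$. Hence its initial value $\eta$ has length $r(y)<R$. If the starting point moves in the direction $\xi$, the first variation of $\mathcal E$ is
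$$\langle\nabla\psi(x)-\gamma'(0),\xi\rangle=\langle\nabla\varphi(x)-\eta,\xi\rangle .$$
If $x$ were on $\partial\Omega$, the choice $\xi=-\nu$ would give $-R+\langle\eta,\nu\rangle<0$, contradicting minimality. So $x$ is interior and the first variation vanishes. This gives $T(x)=y$ and $|\nabla\varphi(x)|=|\eta|=r(y)$.

It remains to bound the Jacobian. Let $P(s)$ be the differential at $x$ of $z\mapsto\exp_z(s\nabla\psi(z))$, written in a parallel orthonormal frame along $\gamma$. Then $P(1)=dT(x)$, and $P$ solves the Jacobi equation
$$P''+KP=0,\qquad P(0)=\mathrm{Id},\qquad P'(0)=\nabla^2\psi(x),$$
where $K$ is symmetric and $\tr K=Ricci(\hat g)(\gamma',\gamma')\geq0$.

We first check that $P(s)$ is invertible for $s<1$. By minimality, the second variation
$$Q(Z,W)=\nabla^2\psi(Z(0),W(0))+\int_0^1\left(\langle Z',W'\rangle-\langle KZ,W\rangle\right)ds$$
is positive semidefinite on continuous piecewise smooth fields vanishing at $s=1$. Suppose that $P(s_0)\xi=0$ with $0<s_0<1$. Let $Z=P\xi$ on $[0,s_0]$ and $Z=0$ on $[s_0,1]$. Integration by parts gives $Q(Z,W)=\langle P'(s_0)\xi,W(s_0)\rangle$. Thus $Q(Z,Z)=0$, and semidefiniteness forces $Q(Z,W)=0$ for all $W$. So $P'(s_0)\xi=0$ as well, and $\xi=0$ by uniqueness for the Jacobi equation.

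On $[0,1)$ the matrix $S=P'P^{-1}$ satisfies $S'=-S^2-K$. It is symmetric, since its transpose solves the same initial value problem. The function $D=|\det P|^{1/m}$ has $D'/D=\tr S/m$, and so
$$\frac{D''}{D}=\left(\frac{\tr S}{m}\right)^2-\frac{\tr(S^2)}{m}-\frac{\tr K}{m}\leq0 .$$
Therefore $D(1)\leq D(0)+D'(0)=1+\Delta\psi(x)/m=\Delta\varphi(x)/m$, which shows that $x\in A$.
\end{proof}

\begin{Lemma}
If $u\in C_0^\infty(C)$ is nonnegative and not identically zero, then
$$\Lambda^{2/m}\left(\int_Cu^m\right)^{-2/m}\int_Cu^{m+1}\ \leq\ \int_Cu^{m-3}|\nabla u|^2 .$$
\end{Lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{claim}
\int_Cu^{m-3}|\nabla u|^2<\int_Cu^{m+1}\qquad\text{implies}\qquad\int_Cu^m\geq\Lambda .
\end{equation}
Indeed, \eqref{claim} applies to $\lambda u$ whenever $\lambda>0$ and $\lambda^2>\int u^{m-3}|\nabla u|^2/\int u^{m+1}$, and it gives $\lambda^2\geq\Lambda^{2/m}(\int u^m)^{-2/m}$ for every such $\lambda$.

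Assume the hypothesis of \eqref{claim}. Choose $\Omega=M\times[\alpha,\beta]$ containing the support of $u$ in its interior. For $\varepsilon>0$ put $v=u+\varepsilon$ and solve
$$\operatorname{div}(v^m\nabla\varphi)=\frac m2\left(v^{m+1}-v^{m-3}|\nabla v|^2\right)\ \text{ in }\Omega,\qquad\partial_\nu\varphi=R_\varepsilon\ \text{ on }\partial\Omega .$$
The constant is dictated by the solvability condition:
$$R_\varepsilon=\frac{m}{2\,\varepsilon^m\,Vol(\partial\Omega)}\int_\Omega\left(v^{m+1}-v^{m-3}|\nabla v|^2\right).$$
As $\varepsilon\to0$ the integral has a positive limit, so $R_\varepsilon\to+\infty$. Expanding the divergence and completing the square, we find
$$\frac{\Delta\varphi}{m}=\frac v2\left(1+|\nabla\varphi|^2-\Big|\nabla\varphi+\frac{\nabla v}{v^2}\Big|^2\right)\leq\frac v2\left(1+|\nabla\varphi|^2\right).$$
For small $\varepsilon$, Lemma 2.1 and the area formula now give
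$$\int_{\{r<R_\varepsilon\}}\left(\frac2{1+r^2}\right)^m
\leq\int_A\left(\frac2{1+|\nabla\varphi|^2}\right)^m|\det dT|
\leq\int_\Omega v^m .$$
Letting $\varepsilon\to0$ proves \eqref{claim}.
\end{proof}

Let $u$ be as in Lemma 2.2. For $c\geq0$ set
$$u_c=\frac{u}{1+cu},\qquad G(c)=\left(\int_Cu_c^m\right)^{\frac{m-2}{m}}.$$
We have $\partial_cu_c=-u_c^2$ and $\nabla u_c=(1+cu)^{-2}\nabla u$. So Lemma 2.2, applied to $u_c$, says exactly that
$$-\frac{\Lambda^{2/m}}{m-2}\,G'(c)\leq\int_C\frac{u^{m-3}|\nabla u|^2}{(1+cu)^{m+1}} .$$
Integrate this over $0<c<\infty$. On the left, $G(c)\to0$ as $c\to\infty$. On the right, $\nabla u=0$ where $u=0$, and $\int_0^\infty(1+cu)^{-m-1}dc=1/(mu)$ where $u>0$. We obtain
\begin{equation}\label{sob}
\frac{\Lambda^{2/m}}{m-2}\left(\int_Cu^m\right)^{\frac{m-2}{m}}\leq\frac1m\int_{\{u>0\}}u^{m-4}|\nabla u|^2 .
\end{equation}

This is the desired inequality for the function $u^{(m-2)/2}$. To pass to an arbitrary nonzero $f\in C_0^\infty(C)$, take $\delta>0$ and put $f_\delta=|f|e^{-\delta/|f|}$, extended by zero where $f=0$. Every positive power of $f_\delta$ is smooth, and $|\nabla f_\delta|\leq|\nabla f|$ because $(1+s)e^{-s}\leq1$. Taking $u=f_\delta^{2/(m-2)}$ in \eqref{sob} and multiplying by $m(m-1)(m-2)$ gives
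$$m(m-1)\Lambda^{2/m}\,\|f_\delta\|_{p_m}^2\leq a_m\int_C|\nabla f_\delta|^2\leq a_m\int_C|\nabla f|^2 .$$
Since $f_\delta$ increases to $|f|$ as $\delta\to0$, Theorem 1.1 follows.
\QED

\section{The Yamabe constants of $M\times\re$ and $M\times S^1$}

We abbreviate the constant in the statements by
$$Y_*=(V/V_n)^{2/m}\,Y_m=m(m-1)\Lambda^{2/m}.$$

{\it Proof of Theorem 1.2:}
Setting $r=e^t$ identifies $C$ with $M\times\re$ and $\hat g$ with $e^{2t}(g+dt^2)$. By \eqref{cone} we have ${\bf s}_{\hat g}\geq0$. Conformal invariance and Theorem 1.1 therefore give
$$Y(M\times\re,[g+dt^2])=Y(C,[\hat g])\geq\inf_{0\neq f\in C_0^\infty(C)}\frac{a_m\int_C|\nabla f|^2}{\|f\|_{p_m}^2}\geq Y_* .$$
\QED

{\it Proof of Corollary 1.3:}
Theorem 1.2 gives $Y_\re\geq Y\geq Y_*$, so we only need a test function of $t$. Here ${\bf s}_g=n(n-1)$, and $f(t)=(\cosh t)^{-(n-1)/2}$ satisfies
$$-a_mf''+n(n-1)f=m(m-1)f^{p_m-1},\qquad\int_{M\times\re}f^{p_m}=\Lambda .$$
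The second identity is \eqref{Lambda} with $r=e^t$. Multiplying the first by $f$ and integrating, we see that the Yamabe quotient of $f$ is $m(m-1)\Lambda^{1-2/p_m}=Y_*$. Since $f$ and $f'$ decay exponentially, cutting off $f$ gives $Y_\re\leq Y_*$.
\QED

{\it Proof of Corollary 1.4:}
In \cite{Petean} this is deduced from a limit formula of \cite{AFP}. Only the easy half of that formula is needed, and we recall the standard argument. Let $S^1$ have length $L$. Rescaling a fixed pair of functions, we find smooth $\chi_1,\chi_2$ on $S^1$, each vanishing on an open arc, with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|=O(L^{-1})$. Let $E$ be the numerator of the Yamabe quotient of $g+dt^2$.

For $f\in C^\infty(M\times S^1)$, each $\chi_if$ can be regarded as a compactly supported function on $M\times\re$. The triangle inequality in $L^{p_m/2}$ and Theorem 1.2 give
\begin{align*}
Y_*\|f\|_{p_m}^2&\leq Y_*\sum_i\|\chi_if\|_{p_m}^2\leq\sum_iE(\chi_if)\\
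&=E(f)+a_m\int f^2\sum_i(\chi_i')^2\leq\left(1+O(L^{-2})\right)E(f).
\end{align*}
The last step uses ${\bf s}_g\geq n(n-1)>0$ and is uniform in $f$. Hence $Y(M\times S^1)\geq Y_*/(1+O(L^{-2}))$, and we let $L\to\infty$.
\QED

\end{document}
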